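\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ai}{\ensuremath{A_\infty}}
\newcommand{\gf}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\Lgn}{\Lambda_{\gamma,\nu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Classes from the quantum master equation through the arc complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
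\begin{abstract}
We give a short proof of Hamilton's theorem that a quantum $\ai$-algebra determines gauge invariant homology classes on a compactification of the moduli space of curves, lifting Kontsevich's classes. The proof maps the Chevalley--Eilenberg complex directly to the arc complex, by gluing surfaces and recording the seams. It needs no graph complex, invariant theory or modular operads. We also recover the obstruction theory and the one-dimensional examples.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns Hamilton's extension \cite{source} of Kontsevich's construction \cite{kontfeynman} of classes on the moduli space of curves from a cyclic $\ai$-algebra. The main theorem of \cite{source} has an algebraic half and a geometric half. The first says that the exponential of a Maurer--Cartan element in a pronilpotent differential graded Lie algebra is a cycle whose class is gauge invariant. The second says that a quantum $\ai$-algebra thereby gives classes on the compactifications of Kontsevich and Looijenga, and that these lift the classes of the underlying cyclic $\ai$-algebra. We prove both, as Theorems \ref{thm_ch} and \ref{thm_main}.

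The earlier proofs known to us reach the moduli space through the complex of stable ribbon graphs. Hamilton quotes the main theorem of \cite{ham}, which identifies that complex with a stable relative Chevalley--Eilenberg complex by invariant theory. Barannikov \cite{baran} obtains cycles by identifying it with the Feynman transform of a twisted modular operad. See \cite{clmin} for homotopy invariance in the operadic setting and \cite{ulmer} for a recent treatment by graphs. Even if one keeps only the chain map from \cite{ham}, one has to define edge contraction case by case, match it with the cellular boundary, and deal separately with quadratic hamiltonians.

These steps can be left out. A Chevalley--Eilenberg chain is a surface with letters on its boundary, and the differential glues one pair of letters. Gluing \emph{all} the letters in pairs gives a surface with a system of seams, which is a simplex of the arc complex. This is a chain map because forgetting a seam is the same as having glued it beforehand. A quadratic term produces two parallel seams, hence a repeated vertex, and vanishes automatically. Gluing also proves the Lie algebra axioms, so the Lie bialgebra calculations of \cite{source} are not needed. Apart from elementary surface topology, the only result we quote is the classical triangulation of the compactified moduli space, on which the earlier proofs also rest. The stable isomorphism of \cite{ham} is neither used nor reproved.

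The ingredients have precedents. The description of products of cyclic words by surfaces is known from the theory of modular operads \cite{baran,cldual,djm}. The sum over matchings is Wick's formula, as used in \cite{kontsympgeom,cc,ham}. The duality between arc systems and graphs is explained in \cite{looi,mondello}, and Kaufmann \cite{kaufmann} attaches algebraic amplitudes to arc systems. The arguments of Sections \ref{sec_mc} and \ref{sec_obs} are condensed forms of standard ones, and the homotopy in Section \ref{sec_mc} is the one in \cite{source}. Our contribution is the direct passage to the arc complex in Proposition \ref{prop_chain}.

Section \ref{sec_nc} builds the Lie algebras from surfaces. Sections \ref{sec_mc} and \ref{sec_quantum} prove the two halves of the main theorem. Sections \ref{sec_obs} and \ref{sec_ex}, which are not needed for it, recover the obstruction theory and the family of examples of \cite{source}.

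\subsection*{Notation and conventions}

Vector spaces are $\mathbb{Z}/2\mathbb{Z}$-graded over $\gf$, and permutations of tensors carry Koszul signs. We fix a finite-dimensional space $V$ with an odd symplectic form. The inverse form $\omega$ on $V^*$ is odd and symmetric, and elements of $V^*$ are called \emph{letters}. Homeomorphisms of surfaces preserve orientation.

As in \cite{source}, a differential graded Lie algebra $\fg$ has an odd differential $d$ and an odd, graded symmetric bracket. Its Chevalley--Eilenberg complex $C_\bullet(\fg)$ is the completed symmetric algebra $\widehat{S}(\fg)$. The differential $\delta$ is the sum of all ways of moving one factor to the front and applying $d$, or two factors and applying the bracket. The axioms for $\fg$ are equivalent to $\delta^2=0$. The homology is written $H_\bullet(\fg)$.

\section{Noncommutative geometry and surfaces} \label{sec_nc}

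We begin by describing the Lie algebras of \cite{source}, together with their Chevalley--Eilenberg complexes, in terms of a single gluing operation.

\begin{defi}
A \emph{marked surface} is a compact oriented surface $\Sigma$, possibly disconnected or empty, with finitely many disjoint closed intervals in its boundary. Every component must contain an interval, and no component may be a \emph{monogon}, that is, a disc with just one interval.

Consider symbols $[\Sigma;a]$, where $a$ lies in the tensor product of one copy of $V^*$ for each interval. They are linear in $a$ and invariant under homeomorphisms of marked surfaces. Let $C$ be the product, over all homeomorphism types, of the spaces of such symbols, and let $\Lgn\subset C$ be the part given by connected surfaces. Disjoint union identifies $C$ with $\widehat{S}(\Lgn)$.
\end{defi}

Let $p$ be an unordered pair of intervals. Write $\Sigma_p$ for the oriented surface obtained by gluing them together. Write $\omega_p a$ for the result of moving the two corresponding letters of $a$ to the front and applying $\omega$. Only pairs of odd total parity contribute, so for disjoint pairs $p,q$ we have
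\begin{equation} \label{eqn_anti}
(\Sigma_p)_q=(\Sigma_q)_p,\qquad \omega_q\omega_p=-\omega_p\omega_q.
\end{equation}
Define
\begin{equation} \label{eqn_delta}
\delta[\Sigma;a]:=\sum_p[\Sigma_p;\omega_p a],
\end{equation}
where a term is zero if some component of $\Sigma_p$ has no interval left. No monogon appears: gluing lowers the Euler characteristic by one, so a new disc can only come from two discs, with $l,m\geq 2$ intervals, and it has $l+m-2\geq2$ intervals. There are finitely many types with a given Euler characteristic and number of intervals, so $\delta$ is defined on all of $C$.

\begin{prop}
The space $\Lgn$ is a differential graded Lie algebra with Chevalley--Eilenberg complex $(C,\delta)$.
\end{prop}

\begin{proof}
Let $d$ be the sum of the gluings within one component and $[-,-]$ the sum of the gluings between two components. Then \eqref{eqn_delta} is the Chevalley--Eilenberg formula, and $\delta^2=0$ by \eqref{eqn_anti}.
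\end{proof}

This is the algebra $\Lgn[V]$ of \cite{source}. Indeed, a connected surface of genus $i$, with $j$ unmarked boundary circles and $k\geq1$ circles carrying cyclic words $w_1,\ldots,w_k$, corresponds to the monomial $\gamma^i\nu^jw_1\cdots w_k$. By the classification of surfaces, the only relations are rotations and permutations of the words. Excluding the monogon excludes the monomials consisting of a single letter. Gluing letters $a$ and $b$ changes the boundary words by
\[ (au)(bv)\mapsto\pm\,\omega(a,b)\,(uv)\qquad\text{or}\qquad(aubv)\mapsto\pm\,\omega(a,b)\,(u)(v), \]
with Koszul signs, an empty word being $\nu$. Between two components the first rule is Kontsevich's bracket. Within one component it adds a handle, and gives $\gamma$ times that bracket. The second rule is the cobracket. These last two operations are the two terms of the differential in \cite{source}.\footnote{The exponent printed in \cite[(2.2)]{source} exceeds the Koszul exponent by $|a|+|b|=1$. To match that convention, let the surface correspond to $(-1)^{i+j+k-1}$ times the monomial. This reverses the sign of the cobracket and changes nothing else.}

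Having an unmarked boundary circle persists under gluing, and so does having a component other than a disc. Setting the surfaces with the first property to zero, and then those with the second, gives quotients
\begin{equation} \label{eqn_quot}
\Lgn\longrightarrow\Lambda_\gamma\longrightarrow\fh_{\geq2}.
\end{equation}
Here $\fh_{\geq m}$ is the space of formal sums of cyclic words of length at least $m$, and $\fh_{\geq2}$ is Kontsevich's Lie algebra, with zero differential.

\section{Maurer--Cartan elements and characteristic classes} \label{sec_mc}

This section proves the algebraic half of the theorem. Let $\fg$ be any pronilpotent differential graded Lie algebra, or one of the algebras in \eqref{eqn_quot} with its product topology. For even $x\in\fg$ put
\[ R(x):=dx+\tfrac12[x,x],\qquad d_x:=d+[x,-],\qquad \ch(x):=e^x\in C_\bullet(\fg). \]
For odd $y$, the definition of $\delta$ gives
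\begin{equation} \label{eqn_exp}
\delta(e^x)=R(x)\,e^x,\qquad \delta(y\,e^x)+y\,\delta(e^x)=(d_xy)\,e^x.
\end{equation}
In the first identity $\delta$ acts on one or two copies of $x$. In the second, those terms cancel and the terms in which $\delta$ acts on $y$ remain.

\begin{defi}
The Maurer--Cartan set $\MC(\fg)$ consists of the even $x$ with $R(x)=0$. For odd $y$ consider the formal series
\[ x_t:=x+\sum_{r\geq0}\frac{t^{r+1}}{(r+1)!}(\ad y)^r(d_xy). \]
If its coefficients tend to zero, as they always do when $\fg$ is pronilpotent, put $\exp(y)\cdot x:=x_1$. \emph{Gauge equivalence} is generated by the relations $x\sim\exp(y)\cdot x$.
\end{defi}

\begin{theorem} \label{thm_ch}
If $x\in\MC(\fg)$, then $\ch(x)$ is a cycle. Any $x'=\exp(y)\cdot x$ also lies in $\MC(\fg)$, and $\ch(x')$ is homologous to $\ch(x)$.
\end{theorem}

\begin{proof}
Write $e^{x_t}=\sum_r c_rt^r$. By \eqref{eqn_exp}, $c_0=e^x$ is a cycle. Termwise differentiation gives $\dot x_t=d_{x_t}y$, so \eqref{eqn_exp} also gives
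\[ (r+1)\,c_{r+1}=\delta(y\,c_r)+y\,\delta(c_r). \]
By induction every $c_r$ is a cycle and the last term vanishes. The $c_r$ tend to zero in each symmetric power, because the coefficients of $x_t$ tend to zero. Hence
\[ e^{x'}-e^x=\delta\Bigl(\sum_{r\geq0}\frac{y\,c_r}{r+1}\Bigr). \]
In particular $R(x')\,e^{x'}=\delta(e^{x'})=0$, so $R(x')=0$.
\end{proof}

\section{Quantum A-infinity algebras and their classes} \label{sec_quantum}

A \emph{quantum $\ai$-structure} on $\Pi V$, the parity reversion of $V$, is an element of $\MC(\Lgn)$. Its image in $\MC(\fh_{\geq2})$ is the underlying \emph{cyclic $\ai$-structure}. We now carry their characteristic classes to the moduli space.

\subsection{The arc complex}

Fix $g\geq0$ and $n\geq1$ with $2g-2+n>0$. Let $S$ be a compact connected oriented surface of genus $g$ with $n$ boundary circles. Let $\Gamma$ be its mapping class group, which may permute the circles. A properly embedded arc is \emph{essential} if it does not cut off a disc. The simplices of the \emph{arc complex} $\cA$ are the isotopy classes of nonempty systems of disjoint, pairwise nonisotopic essential arcs, where endpoints may slide along the boundary. Such a system has at most $6g-6+3n$ arcs. Let $\cB_1\subset\cB_2\subset\cA$ be the subcomplexes of systems which, respectively, miss some boundary circle and fail to cut $S$ into discs.

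Let $\Delta_{n-1}$ be the simplex of perimeters, and consider the spaces
\[ L:=\mathcal{L}[\overline{\mathcal{M}}_{g,n}\times\Delta_{n-1}]/S_n,\qquad K:=(\mathcal{K}\overline{\mathcal{M}}_{g,n}\times\Delta^\circ_{n-1})/S_n,\qquad M:=(\mathcal{M}_{g,n}\times\Delta^\circ_{n-1})/S_n. \]
Here $\mathcal{L}$ and $\mathcal{K}$ denote the compactifications of Looijenga \cite{looi} and Kontsevich \cite{kontairy}. They collapse the components of a stable curve that carry no marked point of positive perimeter. The following theorem is due to these authors, and extends work of Harer, Mumford, Penner and Thurston; see also \cite{mondello}.

\begin{theorem}[\cite{kontairy,looi}] \label{thm_cells}
There is a homeomorphism $|\cA|/\Gamma\cong L$ which takes the complements of $|\cB_1|/\Gamma$ and $|\cB_2|/\Gamma$ to $K$ and $M$ respectively.
\end{theorem}

Collapsing the two subcomplexes therefore gives maps $L\to K^{pt}\to M^{pt}$, where $pt$ denotes the one-point compactification.

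The oriented simplicial chains $C_\bullet(\cA)$ are spanned by alternating symbols $\alpha_1\wedge\cdots\wedge\alpha_k$, where $k\geq 1$ and the $\alpha_r$ are vertices of a common simplex. The boundary is zero for $k=1$, and otherwise
\[ \partial(\alpha_1\wedge\cdots\wedge\alpha_k)=\sum_r(-1)^{r-1}\alpha_1\wedge\cdots\widehat{\alpha_r}\cdots\wedge\alpha_k. \]
We allow repeated vertices, in which case both sides vanish. Barycentric subdivision maps the coinvariants $C_\bullet(\cA)_\Gamma$ to the singular chains of $L$ in the usual way. In the same way, cycles in $C_\bullet(\cA,\cB_1)_\Gamma$ and $C_\bullet(\cA,\cB_2)_\Gamma$ give classes in the homology of $K^{pt}$ and $M^{pt}$ relative to the added point, which we write $\widetilde H_\bullet$. These constructions commute with the collapsing maps.

\subsection{Classes in the moduli space of curves}

Let $P=\{p_1,\ldots,p_k\}$ be a \emph{matching} of a marked surface $\Sigma$, that is, a partition of its intervals into pairs. Gluing all the pairs gives a surface $\Sigma_P$, in which each pair $p$ leaves a \emph{seam} $\alpha_p$. The seams are disjoint properly embedded arcs. They are essential: if one cut off a disc, an innermost such disc would be a monogon of $\Sigma$. A homeomorphism $\Sigma_P\cong S$ therefore makes $\alpha_{p_1}\wedge\cdots\wedge\alpha_{p_k}$ a chain of $\cA$, and its image in the coinvariants does not depend on the homeomorphism.

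\begin{defi}
Define $I:C_\bullet(\Lgn)\to C_\bullet(\cA)_\Gamma$ by
\begin{equation} \label{eqn_I}
I[\Sigma;a]:=\sum_{P\,:\,\Sigma_P\cong S}(\omega_{p_k}\cdots\omega_{p_1}a)\;\alpha_{p_1}\wedge\cdots\wedge\alpha_{p_k}.
\end{equation}
\end{defi}

Both factors of a summand are alternating in $p_1,\ldots,p_k$, so the pairs may be listed in any order. A nonzero summand has $k\leq6g-6+3n$ and $\chi(\Sigma)=\chi(S)+k$, so only finitely many types of $\Sigma$ contribute.

\begin{prop} \label{prop_chain}
The map $I$ is a chain map. It descends to chain maps
\[ C_\bullet(\Lambda_\gamma)\to C_\bullet(\cA,\cB_1)_\Gamma\qquad\text{and}\qquad C_\bullet(\fh_{\geq2})\to C_\bullet(\cA,\cB_2)_\Gamma. \]
\end{prop}

\begin{proof}
The terms of $\partial I[\Sigma;a]$ are indexed by a matching $P$ and a pair $p\in P$ whose seam is omitted. If we list $p$ first, the term is
\[ \bigl(\omega_{p_k}\cdots\omega_{p_2}(\omega_pa)\bigr)\;\alpha_{p_2}\wedge\cdots\wedge\alpha_{p_k}. \]
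This is the term of $I[\Sigma_p;\omega_pa]$ indexed by the matching $P\setminus\{p\}$ of $\Sigma_p$, and every matching of $\Sigma_p$ arises once in this way. The pairs discarded in \eqref{eqn_delta} contribute nothing here either: if $\Sigma_p$ has a component without intervals, then $k=1$ or $\Sigma_P$ is disconnected. Thus $\partial I=I\delta$.

A nonzero term of \eqref{eqn_I} is a multiple of a simplex whose arcs cut $S$ into $\Sigma$. This simplex lies in $\cB_1$ if $\Sigma$ has an unmarked circle, and in $\cB_2$ if $\Sigma$ has a component other than a disc. So $I$ descends to the two quotients.
\end{proof}

\begin{theorem} \label{thm_main}
For every $(g,n)$ as above there is a commutative diagram
\[ \xymatrix{
\MC(\Lgn)\ar[r]^{\ch}\ar[d] & H_\bullet(\Lgn)\ar[r]^{I}\ar[d] & H_\bullet(L)\ar[d]\\
\MC(\Lambda_\gamma)\ar[r]^{\ch}\ar[d] & H_\bullet(\Lambda_\gamma)\ar[r]^{I}\ar[d] & \widetilde H_\bullet(K^{pt})\ar[d]\\
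\MC(\fh_{\geq2})\ar[r]^{\ch} & H_\bullet(\fh_{\geq2})\ar[r]^{I} & \widetilde H_\bullet(M^{pt}).} \]
Each row is constant on gauge equivalence classes, and the bottom row is Kontsevich's construction. Thus a quantum $\ai$-algebra determines a gauge invariant class on $L$ which lifts the class of its underlying cyclic $\ai$-algebra.
\end{theorem}

\begin{proof}
Theorem \ref{thm_ch} gives the maps $\ch$ and their gauge invariance, and exponentials commute with the quotient maps. Proposition \ref{prop_chain} gives the right-hand squares. It remains to recognise the classes.

Let $G_\Sigma$ be the finite group of permutations of the intervals induced by homeomorphisms of $\Sigma$. Write a Maurer--Cartan element as $x=\sum_T[T;x_T]/|G_T|$, where $T$ runs over connected types and $x_T$ is an even $G_T$-invariant tensor. If $\Sigma$ has $m_T$ components of type $T$, then $|G_\Sigma|=\prod_T m_T!\,|G_T|^{m_T}$. Hence $e^x=\sum_\Sigma[\Sigma;x_\Sigma]/|G_\Sigma|$, where $x_\Sigma:=\bigotimes_Tx_T^{\otimes m_T}$ is $G_\Sigma$-invariant. Grouping the matchings into $G_\Sigma$-orbits, with stabilisers $\Aut(\Sigma,P)$, gives
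\begin{equation} \label{eqn_feynman}
I(e^x)=\sum_{(\Sigma,P)}\frac{\omega_{p_k}\cdots\omega_{p_1}x_\Sigma}{|\Aut(\Sigma,P)|}\;\alpha_{p_1}\wedge\cdots\wedge\alpha_{p_k},
\end{equation}
summed over isomorphism classes with $\Sigma_P\cong S$.

In the bottom row $\Sigma$ is a union of discs. Then $(\Sigma,P)$ is a ribbon graph, with the discs as vertices and the pairs as edges, and the seams span its cell. Its coefficient is obtained by placing the structure tensors at the vertices, contracting along the edges and dividing by the number of automorphisms. This is the definition of Kontsevich's cycle.
\end{proof}

\begin{rem}
A disc with two intervals contributes zero to \eqref{eqn_feynman}, since its two seams are isotopic. The remaining pairs $(\Sigma,P)$ are the stable ribbon graphs: the vertices are the components, and their defects are the genus and the number of unmarked circles. So in the upper rows too, \eqref{eqn_feynman} is the usual Feynman sum. If disconnected graphs are admitted, that sum is replaced by the exponential of its total over all $(g,n)$, which carries the same information.
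\end{rem}

\section{Obstruction theory} \label{sec_obs}

The obstruction theory of \cite{source} also follows from \eqref{eqn_exp}. Give a connected surface the \emph{order} $1-\chi$, which is $2i+j+k-1$ for $\gamma^i\nu^jw_1\cdots w_k$. The bracket adds orders, $d$ raises the order by one, and the part of order zero is $\fh_{\geq2}$.

Fix $h\in\MC(\fh_{\geq2})$, and let $\mathcal{H}^s$ be the cohomology of $[h,-]$ on the part of $\Lgn$ of order $s$. An \emph{$s$-solution} is an even element $x=h+h_1+\cdots+h_s$, with $h_r$ of order $r$, such that $R(x)$ vanishes in orders $\leq s$. An \emph{extension} of $x$ is an $(s+1)$-solution $x+z$ with $z$ of order $s+1$. Two extensions are \emph{equivalent} if, up to terms of higher order, they are related by $\exp(\xi)$ for an odd $\xi$ of order $s+1$.

\begin{theorem} \label{thm_obs}
Let $x$ be an $s$-solution. The part $o$ of $R(x)$ of order $s+1$ is an odd cocycle, and $x$ has an extension exactly when $o$ is a coboundary. In that case the even part of $\mathcal{H}^{s+1}$ acts simply transitively on the equivalence classes of extensions.
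\end{theorem}

\begin{proof}
Put $y=R(x)$ in \eqref{eqn_exp}. Since $\delta^2=0$ and $y^2=0$, we get $d_xR(x)=0$. In order $s+1$ this reads $[h,o]=0$. The other claims follow from the identities
\[ R(x+z)\equiv o+[h,z],\qquad \exp(\xi)\cdot(x+z)\equiv x+z+[h,\xi], \]
which hold modulo terms of order at least $s+2$.
\end{proof}

\begin{cor}
Let $HC$ be the cyclic cohomology of $h$, that is, the cohomology of $[h,-]$ on $\fh_{\geq1}$. If $HC$ is purely even, then $h$ lifts to a quantum $\ai$-structure. If $HC=0$, the lift is unique up to gauge equivalence.
\end{cor}

\begin{proof}
For $s\geq1$ the K\"unneth formula gives $\mathcal{H}^s=\bigoplus\gamma^i\nu^j\widehat S^k(HC)$, summed over $2i+j+k-1=s$ with $k\geq1$. If $HC$ is even, every obstruction therefore vanishes. If $HC=0$, Theorem \ref{thm_obs} makes two lifts agree one order at a time. The gauge transformations used have increasing order, so their composite converges.
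\end{proof}

\section{Examples} \label{sec_ex}

The examples in \cite{source} have an \emph{even}, graded skew-symmetric form $\omega$, and need twisted coefficients. We include this case by the determinant twist of Getzler and Kapranov \cite{gk}. Tensor the letters on $\Sigma$ with the determinant line $\det\Sigma$ of $H_\bullet(\Sigma;\gf)$, placed in parity $\chi(\Sigma)$. Up to homotopy, gluing an ordered pair $p$ attaches an oriented $1$-cell, so it gives an odd isomorphism $\epsilon_p:\det\Sigma\to\det\Sigma_p$. Reversing the cell changes the sign, and so does exchanging the order of two cells. Hence the odd operators $\epsilon_p\otimes\omega_p$ depend only on the unordered pair and satisfy \eqref{eqn_anti}. With these in place of $\omega_p$, the constructions of $\delta$ and $I$ and the proof of Theorem \ref{thm_main} are unchanged, except that $I$ takes values in $(\det S\otimes C_\bullet(\cA))_\Gamma$.

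Now let $V^*$ be spanned by one odd letter $t$, with $\omega(t,t)=1$. A surface with a circle carrying an even number of letters is zero in $\Lambda_\gamma$. If that number is zero, this is the definition of $\Lambda_\gamma$. Otherwise, rotating the circle by one step acts by $-1$ on the letters and trivially on $\det\Sigma$.

On the remaining surfaces every circle carries an odd number of letters. Such a surface is even, because $\chi$ has the parity of the number of circles. Any gluing of such surfaces creates a circle with an even number of letters. So the differential and bracket of $\Lambda_\gamma$ vanish, and every formal linear combination of the monomials
\[ \gamma^i\,(t^{2r_1+1})\cdots(t^{2r_k+1})\in\Lambda_\gamma \]
is a Maurer--Cartan element. This is Hamilton's family. By Theorem \ref{thm_main}, the classes of all of Kontsevich's one-dimensional algebras $h=\sum_{r\geq1}a_rt^{2r+1}$ lift from $M^{pt}$ to $K^{pt}$.

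\begin{thebibliography}{99}
\bibitem{baran} S. Barannikov, \emph{Modular operads and Batalin--Vilkovisky geometry}, Int. Math. Res. Not. (2007); arXiv:1710.08442.
\bibitem{cldual} J. Chuang and A. Lazarev, \emph{Dual Feynman transform for modular operads}, Commun. Number Theory Phys. 1 (2007).
\bibitem{clmin} J. Chuang and A. Lazarev, \emph{Feynman diagrams and minimal models for operadic algebras}, J. London Math. Soc. 81 (2010).
\bibitem{djm} M. Doubek, B. Jur\v{c}o and K. M\"unster, \emph{Modular operads and the quantum open-closed homotopy algebra}, arXiv:1308.3223.
\bibitem{gk} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998).
\bibitem{ham} A. Hamilton, \emph{Noncommutative geometry and compactifications of the moduli space of curves}, arXiv:0710.4603.
\bibitem{source} A. Hamilton, \emph{Classes on compactifications of the moduli space of curves through solutions to the quantum master equation}, arXiv:0807.2270.
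\bibitem{cc} A. Hamilton and A. Lazarev, \emph{Characteristic classes of $A_\infty$-algebras}, arXiv:math/0608395.
\bibitem{kaufmann} R. Kaufmann, \emph{Moduli space actions on the Hochschild co-chains of a Frobenius algebra II: correlators}, J. Noncommut. Geom. 2 (2008).
\bibitem{kontairy} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).
\bibitem{kontsympgeom} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.
\bibitem{kontfeynman} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994.
\bibitem{looi} E. Looijenga, \emph{Cellular decompositions of compactified moduli spaces of pointed curves}, The Moduli Space of Curves, Birkh\"auser, 1995; arXiv:alg-geom/9412002.
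\bibitem{mondello} G. Mondello, \emph{Riemann surfaces, ribbon graphs and combinatorial classes}, arXiv:0705.1792.
\bibitem{ulmer} J. Ulmer, \emph{Kontsevich's cocycle construction and quantization of the Loday--Quillen--Tsygan theorem}, arXiv:2506.15210.
\end{thebibliography}

\end{document}
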